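\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ww}{\mathcal{W}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\vol}{vol}

\title{Fat points on elliptic normal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the Hilbert function of general fat points on an elliptic normal curve in $\PP^n$, for every $n$ and in every degree, when the largest multiplicity $m$ occurs at least $n+1+6\sqrt m$ times. The same formula holds for arbitrary multiplicities in an explicit range of degrees. We deduce that for every $n\ge4$ some blow-up of $\PP^n$ at points in linearly general position carries a divisor of transcendental volume.
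\end{abstract}

\maketitle

\section{Introduction}

The interpolation problem asks for the number $h^0(\Ii_Z(d))$ of independent forms of degree $d$ vanishing on a fat point scheme $Z=m_1p_1+\dots+m_sp_s\subset\PP^n$. For double points, the special positions in which the conditions become dependent make up the \emph{Terracini loci}. Ballico and Brambilla \cite{BB} showed that in $\PP^3$, for large $d$, the smallest minimally Terracini sets lie on rational normal curves, and that the next possible cardinality is attained on elliptic normal curves. This raises the problem of describing the failure of interpolation on these two families of curves in all dimensions and for higher multiplicities.

For rational normal curves the problem is solved. There is an algorithm by Catalisano, Ellia and Gimigliano \cite{CEG}, and a closed formula by Laface, Postinghel and Santana S\'anchez \cite{LPS}. For elliptic normal curves it was solved in $\PP^2$ by Harbourne \cite{H} and in $\PP^3$ by De Volder and Laface \cite{DL}. We know of no such formula for $n\ge4$.

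In this paper $E\subset\PP^n$ is an elliptic normal curve, of degree $N=n+1\ge3$, and $Z$ is supported on $E$. We set
$$m=\max m_i,\qquad a=d-m,\qquad a_i=d-m_i,\qquad \Pi(y)=Ny-2d-\sum_i(y-a_i)_+ ,$$
where $x_+=\max(x,0)$. For $M\ge1$ we denote by $C_M(r,j)$ the number of $M$-tuples of non-negative integers $(u_i)_{i\in\mathbb Z/M}$ such that
$$\textstyle\sum_i u_i=r\qquad\text{and}\qquad u_i+u_{i+1}\le j\ \text{ for all }i.$$

A \emph{long partition} is a sequence of integers $\lambda=(\lambda_1\ge\dots\ge\lambda_l)$, possibly empty, with all parts larger than $a$ and with sum $|\lambda|\le d$. Let $j_1>\dots>j_g$ be its distinct parts, and let $j_e$ occur $k_e$ times. If $(n-1)d\ge(n+1)m$, that is $2d\le Na$, then $2l<N$. Whenever $2l<N$ we put
$$r=d-|\lambda|,\qquad \alpha=\frac{2r}{N-2l},\qquad P(y)=\Pi(y)+2\sum_b(\lambda_b-y)_+,$$
$$A_\lambda=\Big(\delta_{ef}\,\frac{P(j_e)}{k_e}+2\min(j_e,j_f)-2\alpha\Big)_{1\le e,f\le g}.$$
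We call $\lambda$ \emph{admissible} if $A_\lambda$ is positive definite and $P(j_e)\ge0$ for every $e$ with $k_e\ge2$. The empty partition is admissible, with $\det A_\emptyset=1$. Our main result is the following.

\begin{theorem}\label{main}
Let $p_1,\dots,p_s$ be general points of $E$, and assume that at least $n+1+6\sqrt m$ of the multiplicities are equal to $m$.

\quad (i) If $(n-1)d<(n+1)m$, then $h^0(\Ii_Z(d))=0$.

\quad (ii) If $(n-1)d\ge(n+1)m$, then
\begin{equation}\label{formula}
h^0(\Ii_Z(d))=\sum_{\lambda\ \mathrm{admissible}}C_{N-2l}(r,a)\,\det A_\lambda\prod_{k_e\ge2}\binom{P(j_e)+k_e-1}{k_e-1}.
\end{equation}
\end{theorem}

No assumption on the multiplicities is needed in the following range of degrees.

\begin{theorem}\label{main2}
Let $p_1,\dots,p_s$ be general points of $E$, with arbitrary multiplicities, and let $(n-1)d\ge(n+1)m$. If
$$d\ge2m-1\qquad\text{or}\qquad\sum_i(2m_i-d)_+\le(n-3)d,$$
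then \eqref{formula} holds.
\end{theorem}

In particular we obtain the defect of general double points on $E$, see Corollary \ref{terr}. We also compute the Hilbert functions of all symbolic powers of the ideal of $E$, see Proposition \ref{curve}. The two theorems do not cover every linear system with base points on $E$, and Example \ref{examples} shows that \eqref{formula} can fail outside their hypotheses.

For $n\le3$ a long partition in \eqref{formula} has at most one part, so admissibility is a linear condition. From $n=4$ on it is not, and this changes the nature of the answer. On the blow-up of $\PP^n$ at $p_1,\dots,p_s$, let $H$ be the hyperplane class, let $E_i$ be the exceptional divisors, and let $\vol(D)=\lim n!\,h^0(kD)/k^n$.

\begin{theorem}\label{volume}
Let $n\ge4$ and let $p_1,\dots,p_s$ be very general points of $E$. For all large $s$, the volume of $2sH-(s+n-3)\sum E_i$ is a transcendental number. For $n=4$ and $s=35$ we have
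$$\vol\Big(35H-18\sum E_i\Big)\ \in\ \mathbb Q+\frac{15\cdot496125^2}{26^5}\,\log\frac{175}{162}.$$
\end{theorem}

Thus, even for equal multiplicities, no piecewise quasi-polynomial formula can describe these Hilbert functions. Irrational and transcendental volumes were constructed on projective bundles over $E\times E$ by Cutkosky \cite{C} and by K\"uronya, Lozovanu and Maclean \cite{KLM}. The round nef cone of $E\times E$ is responsible in our case too.

We regard forms as symmetric sections on $E^d$ and filter them by their restrictions to diagonals. For symmetric polynomials this filtration is due to Feigin and Stoyanovsky \cite{FS}, see also \cite{FJKLM}. On an elliptic curve the graded pieces have higher cohomology, and the main work is to show that their sections still lift. Products of a determinant and binomial coefficients, similar to those in \eqref{formula}, occur in Kuniba and Nakanishi's count of solutions of the Bethe equation \cite{KN}.

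Section \ref{prel} fixes the notation and proves a combinatorial identity. In Section \ref{filt} we describe the filtration and its graded pieces, and in Section \ref{nopoints} we treat the case without points. Section \ref{adm} studies admissible partitions and contains the proofs of Theorems \ref{main} and \ref{main2}. Theorem \ref{volume} is proved in Section \ref{vols}.

\section{Preliminaries and notation}\label{prel}

The ground field is $\mathbb C$. Put $L=\Oo_E(1)$ and choose the origin $o\in E$ so that $L=\Oo_E(No)$. We assume $d\ge m$. We write $E^{(d)}$ for the $d$-th symmetric product. In the argument of a function, $z^j$ means that $z$ is repeated $j$ times.

Polarization identifies forms of degree $d$ with symmetric sections $f(x_1,\dots,x_d)$ of $L^{\boxtimes d}$. These are the sections of a line bundle $\Ii^0$ on $E^{(d)}$. Since $E$ spans $\PP^n$, a form has multiplicity at least $m_i$ at $p_i$ if and only if
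$$f(p_i^{\,a_i+1},x_{a_i+2},\dots,x_d)=0.$$
These conditions define a subsheaf $\Ii\subset\Ii^0$ with $H^0(\Ii)=H^0(\Ii_Z(d))$. Throughout, a superscript $0$ means that the points $p_i$ are omitted, while the integer $a\ge0$ is kept.

\begin{remark}\label{ns}
We write numerical classes on $E^k$ as quadratic forms. An integral linear form $u$ is a homomorphism $E^k\to E$, and $u^2$ denotes the class of $u^*\Oo_E(o)$. Suppose that the class of a line bundle has symmetric matrix $M$. If the bundle has a non-zero section, then $M$ is positive semidefinite. If $M$ is positive definite, then the bundle is ample, it has no higher cohomology, and $h^0=\det M$; see \cite[\S16]{M}.
\end{remark}

The proof of the next identity removes adjacent pairs, as is done for periodic box-ball systems.

\begin{lemma}\label{rec}
Let $M\ge1$, $r\ge0$ and $p=Mj-2r>0$. Then
$$C_M(r,j)=\sum_{0\le t\le r/j}\frac{M}{M-2t}\binom{p+t-1}{t}\,C_{M-2t}(r-tj,j-1).$$
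\end{lemma}

\begin{proof}
Extend $(u_i)$ periodically to $i\in\mathbb Z$, and choose integers $y_i$ with
$$y_{i+1}-y_i=j-u_i-u_{i+1}\ge0.$$
Then $y_{i+M}=y_i+p$. Up to a shift of the index $i$ there are $C_M(r,j)\,p/M$ such sequences $(y_i,u_i)$. Think of a particle with label $u_i$ at the site $y_i$. The labels at one site alternate between two values with sum $j$.

Removing two consecutive particles from a site preserves the displayed relation. Do this periodically until each site has at most one particle, and let $t$ be the number of pairs removed in a period. Then $2t\le 2r/j<M$. What remains is a sequence of the same kind for $(M-2t,\,r-tj,\,j)$ in which all $u_i+u_{i+1}\le j-1$. We also record the multiset of the $t$ sites in $\mathbb Z/p$.

Conversely, a pair can be inserted at any site $y$ in exactly one way. It follows the last particle $i$ with $y_i\le y$, and its labels are $j-u_i-c$ and $u_i+c$, where $c=y-y_i$. So we have a bijection, and counting both sides gives the formula.
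\end{proof}

\section{A filtration on the symmetric product}\label{filt}

For a long partition $\lambda$ and a local section $f$ of $\Ii^0$, set
$$\phi_\lambda f=f(z_1^{\lambda_1},\dots,z_l^{\lambda_l},w_1,\dots,w_r).$$
Let $\Gg_\lambda$ be the sheaf of those local sections $\gamma(z;w)$ of $L^{\lambda_1}\boxtimes\dots\boxtimes L^{\lambda_l}\boxtimes L^{\boxtimes r}$ with the following properties:
\begin{itemize}
\item $\gamma$ is symmetric in the $w_u$, and in the $z_b$ belonging to equal parts;
\item $\gamma$ vanishes when $a+1$ of the $w_u$ coincide;
\item in local coordinates, $\gamma$ is divisible by
$$\Delta_\lambda=\prod_{b<c}(z_b-z_c)^{2\lambda_c}\prod_{b,u}(z_b-w_u)^2\prod_{b,i}(z_b-p_i)^{(\lambda_b-a_i)_+}.$$
\end{itemize}
It is a coherent sheaf on $Y_\lambda\times E^{(r)}$, where $Y_\lambda=\prod_eE^{(k_e)}$. We use the same name for its direct image under the finite map to $E^{(d)}$.

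Extend two long partitions $\mu,\lambda$ by parts equal to $a$. We write $\mu\preceq\lambda$ if then $\mu_1+\dots+\mu_b\le\lambda_1+\dots+\lambda_b$ for all $b$. The lexicographic order refines $\preceq$. The next lemma is the form of the Feigin--Stoyanovsky filtration that we need.

\begin{lemma}\label{local}
\quad (i) Let $f$ be a local section of $\Ii$ with $\phi_\mu f=0$ for all $\mu$ lexicographically larger than $\lambda$. Then $\phi_\lambda f\in\Gg_\lambda$.

\quad (ii) Locally on $E^{(d)}$, every section of $\Gg_\lambda$ equals $\phi_\lambda f$ for some $f\in\Ii$ such that $\phi_\mu f=0$ for all $\mu\not\preceq\lambda$.
\end{lemma}

\begin{proof}
Both statements can be checked after completion at a point of $E^{(d)}$. Take a rational function on $E$ that is regular, \'etale and injective on the support of this divisor and on the $p_i$, and trivialize $L$ there. This reduces the lemma to the same statements for symmetric polynomials.

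(i) Fix $b$ and put $h=f(z_1^{\lambda_1},\dots,z_b^{\lambda_b},y_1,y_2,\dots)$. By hypothesis $h$ vanishes for $y_1=z_b$. Differentiate this identity with respect to $z_b$. By the symmetry of $f$, we find that $\partial h/\partial y_1$ also vanishes for $y_1=z_b$. So $\prod_u(y_u-z_b)^2$ divides $h$, which gives the first two factors of $\Delta_\lambda$.

A derivative of $\phi_\lambda f$ in $z_b$ of order less than $\lambda_b-a_i$ is a sum of terms in which at least $a_i+1$ copies of $z_b$ are not differentiated. It therefore vanishes at $z_b=p_i$, which gives the third factor. Finally, $\phi_\lambda f$ vanishes when $a+1$ of the $w_u$ coincide, because $(\lambda,a+1)$ is lexicographically larger than $\lambda$.

(ii) Let $0\ne\gamma\in\Gg_\lambda$. Let $\rho$ be the lexicographically largest partition of $r$ such that $\bar\gamma=\gamma(z;z_{l+1}^{\rho_1},z_{l+2}^{\rho_2},\dots)\ne0$. We use induction on $\rho$. Its parts are at most $a$, so $\nu=(\lambda,\rho)$ is a partition of $d$. Let $\nu'$ be its conjugate. The argument in (i), applied to the $w_u$, gives
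$$\bar\gamma=h\prod_{b<c}(z_b-z_c)^{2\nu_c}\prod_{b,i}(z_b-p_i)^{(\nu_b-a_i)_+},$$
where $h$ is symmetric in variables belonging to equal parts of $\nu$. Using power sums, we can write $h$ as a sum of products $\prod_{c=1}^{\nu_1}h_c(z_1,\dots,z_{\nu'_c})$ of symmetric polynomials. To each product we associate
$$\sum_{(I_c)}\ \prod_{c=1}^{\nu_1}\Big(h_c(x_{I_c})\prod_{u<v\in I_c}(x_u-x_v)^2\prod_{u\in I_c}\ \prod_{i:\,a_i<c}(x_u-p_i)\Big),$$
where $(I_c)$ runs over the decompositions of $\{1,\dots,d\}$ with $\#I_c=\nu'_c$. Let $f$ be the sum of these symmetric polynomials.

In a non-zero term, equal variables lie in different sets $I_c$. If $a_i+1$ variables equal $p_i$, one of them lies in some $I_c$ with $c>a_i$. Hence $f\in\Ii$. Moreover, in a non-zero term any $b$ given values are taken by at most $\sum_c\min(b,\nu'_c)=\nu_1+\dots+\nu_b$ variables. Hence $\phi_\mu f=0$ for $\mu\not\preceq\lambda$, and so $\phi_\lambda f\in\Gg_\lambda$ by (i). For the same reason $\phi_\lambda f$ vanishes on the $w$-diagonals of type larger than $\rho$.

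On the diagonal of type $\nu$, a term is non-zero only if each $x_{I_c}$ consists of $z_1,\dots,z_{\nu'_c}$. So the restriction of $f$ to this diagonal is a positive multiple of $\bar\gamma$. Subtracting a multiple of $\phi_\lambda f$ from $\gamma$ lowers $\rho$ or gives zero.
\end{proof}

We now compute the cohomology of $\Gg_\lambda$. For $1\le l<N/2$ and $\nu\in\mathbb R^l$, put
$$\nu_{l+1}=\alpha=\frac{2(d-|\nu|)}{N-2l},\qquad P_b=\Pi(\nu_b)+2\sum_{c<b}(\nu_c-\nu_b),$$
and define the quadratic form
\begin{equation}\label{F}
F_\nu(x)=\sum_{b=1}^lP_b\,x_b^2+2\sum_{b=1}^l(\nu_b-\nu_{b+1})X_b^2,\qquad X_b=x_1+\dots+x_b.
\end{equation}
If $\nu_1\ge\dots\ge\nu_l$, its matrix is $(\delta_{bc}P_b+2\min(\nu_b,\nu_c)-2\alpha)$.

For a long partition $\lambda$, the form $F_\lambda$ splits as an orthogonal sum. On the vectors that are constant on each block of equal parts, it has matrix $(k_ek_f(A_\lambda)_{ef})$. On the vectors supported on the $e$-th block and with sum zero, it equals $P(j_e)\sum x_b^2$. Thus $\lambda$ is admissible if and only if $F_\lambda\ge0$ and $\det A_\lambda\neq0$.

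Take a line bundle of degree $M\ge1$ on $E$. Let $K_M(r,j)$ be the dimension of the space of its symmetric sections in $r$ variables that vanish when $j+1$ variables coincide. This number does not depend on the line bundle, because any two of the same degree differ by a translation.

\begin{lemma}\label{bundle}
Let $\lambda$ be a long partition with $N'=N-2l>0$. The direct image $\Ww_\lambda$ of $\Gg_\lambda$ on $Y_\lambda$ is a vector bundle of rank $K_{N'}(r,a)$, and its formation commutes with base change. Moreover:

\quad (i) if $H^0(\Ww_\lambda)\ne0$, then $F_\lambda\ge0$;

\quad (ii) if $\lambda$ is admissible, then $H^1(\Ww_\lambda)=0$ and
$$h^0(\Ww_\lambda)=K_{N'}(r,a)\det A_\lambda\prod_{k_e\ge2}\binom{P(j_e)+k_e-1}{k_e-1};$$

\quad (iii) if the kernel of $F_\lambda$ contains an integral vector $x$, constant on blocks, with $\sum_b(\lambda_b-a_i)_+x_b\ne0$ for some $i$, then $H^0(\Ww_\lambda)=0$ for general $p_1,\dots,p_s$.
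\end{lemma}

\begin{proof}
The invariant sections divisible by $\Delta_\lambda$ form a line bundle $\Hh$ on $Y_\lambda\times E^{(r)}$. We have $\Gg_\lambda=\Hh\otimes\Ii_{Y_\lambda\times\Theta}$, where $\Theta\subset E^{(r)}$ is the reduced locus of divisors having a point of multiplicity larger than $a$. So $\Gg_\lambda$ is flat over $Y_\lambda$. On the fibre over $z$, the bundle $\Hh$ is induced by $L(-2\sum z_b)$, which has degree $N'$. Hence $h^0$ equals $K_{N'}(r,a)$ on every fibre, and the first assertion follows from Grauert's theorem.

Consider the map
$$\pi:E^g\times\prod_e|k_eo|\longrightarrow Y_\lambda$$
which translates the $e$-th divisor by $N'y_e$, for $y\in E^g$. It is \'etale of degree $\prod_e(N'k_e)^2$. On this cover, translation by $2\sum k_ey_e$ turns $L(-2\sum z_b)$ into a fixed line bundle, and it preserves $\Theta$. By the seesaw principle, $\pi^*\Ww_\lambda$ is a direct sum of copies of one line bundle $\Mm$.

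The class of the pull-back of $\Hh$ to $E^l\times E^r$ is
$$\sum_b\Big(N\lambda_b-\sum_i(\lambda_b-a_i)_+\Big)z_b^2-2\sum_{b<c}\lambda_c(z_b-z_c)^2+\sum_u\Big(Nw_u^2-2\sum_b(w_u-z_b)^2\Big).$$
The last bracket equals
$$N'\Big(w_u+\frac2{N'}\sum z_b\Big)^2-2\sum z_b^2-\frac4{N'}\Big(\sum z_b\Big)^2,$$
and the first square is that of the translated variable. Dropping these squares leaves $F_\lambda(z)$, which is therefore the class of $\Mm$. Hence $\Mm$ is the exterior product of the bundles $\Oo(P(j_e))$ on $|k_eo|=\PP^{k_e-1}$ and of a line bundle $\Aa$ on $E^g$ with matrix $(N'^2k_ek_f(A_\lambda)_{ef})$.

Now $\Ww_\lambda$ is a direct summand of $\pi_*\pi^*\Ww_\lambda$, and $\chi(\pi^*\Ww_\lambda)=\deg\pi\cdot\chi(\Ww_\lambda)$. So (i) and (ii) follow from Remark \ref{ns}.

In (iii), the vector $x$ defines a homomorphism $E\to E^g$. The pull-backs of $\Aa$ under all its translates are one and the same line bundle of degree zero. Moving $p_i$ by $v\in E$ changes this bundle by $\pm N'\sum_b(\lambda_b-a_i)_+x_b\cdot v$. So it is non-trivial for general points, and then $H^0(\Aa)=0$.
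\end{proof}

For a long partition with one part $j$, the matrix $A_{(j)}$ is the number
$$\sigma(j)=\frac N{N-2}(Nj-2d)-\sum_i(j-a_i)_+ .$$
We use this formula to define $\sigma(j)$ for all $j$.

\begin{lemma}\label{top}
Let $d\ge1$ and $0\ne f\in H^0(\Ii)$. Let $j$ be maximal such that $f(z^j,w_1,\dots,w_{d-j})\ne0$. Then $\sigma(j)\ge0$. If there are no points and $\sigma(j)=0$, then $f(z_0^j,w_1,\dots,w_{d-j})\neq0$ for every $z_0\in E$.
\end{lemma}

\begin{proof}
Repeat the proofs of Lemmas \ref{local}(i) and \ref{bundle} for the single part $j$, omitting the condition along $\Theta$. They show that $f(z^j,w)$ is a section of a vector bundle of slope $\sigma(j)$ on $E$, which becomes a sum of copies of one line bundle after an isogeny. Both assertions follow.
\end{proof}

\section{Forms vanishing along the curve}\label{nopoints}

In this section there are no points. We show that all sections of the graded pieces lift, by comparing dimensions.

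\begin{lemma}\label{W0}
Let $\lambda$ be a long partition all of whose parts exceed $2d/N$. Then
$$h^0(\Ww^0_\lambda)=K_{N-2l}(r,a)\,\frac N{N-2l}\prod_e\binom{P(j_e)+k_e-1}{k_e}.$$
\end{lemma}

\begin{proof}
We have $2l<N$, and all $P(j_e)$ are positive. Put $N_e=N-2(k_1+\dots+k_e)$. Then $P(j_e)-P(j_{e+1})=N_e(j_e-j_{e+1})$ for $e<g$, and $P(j_g)=N_g(j_g-\alpha)$. Substitute these in \eqref{F}, for the vector equal to $y_e$ on the $e$-th block, and collect the coefficient of each $P(j_e)$. We get
$$F_\lambda=\sum_ek_eP(j_e)\,\frac{N_{e-1}}{N_e}\Big(y_e+\frac2{N_{e-1}}\sum_{f<e}k_fy_f\Big)^2.$$
So $\lambda$ is admissible and $\det A_\lambda=\frac N{N-2l}\prod_eP(j_e)/k_e$. Now apply Lemma \ref{bundle}(ii).
\end{proof}

\begin{proposition}\label{curve}
We have $K_N(d,j)=C_N(d,j)$ if $N\ge2$, and also if $N=1$ and $2d\le j$. In particular, for $d\ge m$, the forms of degree $d$ with multiplicity at least $m$ along $E\subset\PP^n$ form a space of dimension $C_{n+1}(d,d-m)$.
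\end{proposition}

\begin{proof}
If $N\le2$, no non-zero symmetric section vanishes on the small diagonal, and the claim is immediate. The case $d=0$ is also clear. Let $N\ge3$ and $d\ge1$, and use induction on $N$.

If $Nj<2d$, both numbers vanish, by Lemma \ref{top}. If $Nj=2d$, the same lemma gives
$$K_N(d,j)\le K_{N-2}(d-j,j)=C_{N-2}(d-j,j)=C_N(d,j).$$
The last equality holds because in this case all sums $u_i+u_{i+1}$ are equal to $j$.

If $Nj>2d$, apply Lemma \ref{local}(i) with $a=j-1$. Only the partitions with $t\ge0$ parts equal to $j$ occur. By Lemma \ref{W0}, with $p=Nj-2d$,
$$K_N(d,j)\le\sum_{0\le t\le d/j}\frac N{N-2t}\binom{p+t-1}tK_{N-2t}(d-tj,j-1).$$
The inductive hypothesis applies to all terms with $t\ge1$. Indeed, if $N-2t=1$, then $2(d-tj)=j-p\le j-1$. Comparing with Lemma \ref{rec}, we get
$$K_N(d,j)-C_N(d,j)\le K_N(d,j-1)-C_N(d,j-1).$$

So $K_N(d,j)-C_N(d,j)$ is a non-increasing function of $j$. It vanishes for $j=0$ and for $j\ge d$, hence for all $j$.
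\end{proof}

\begin{corollary}\label{total}
If $2d\le Na$, then $h^0(\Ii^0)=\sum_\lambda h^0(\Ww^0_\lambda)$, where $\lambda$ runs over all long partitions.
\end{corollary}

\begin{proof}
Start from $h^0(\Ii^0)=C_N(d,d)$ and apply Lemma \ref{rec} successively for $j=d,d-1,\dots,a+1$, letting $t$ be the number of parts equal to $j$. At each step $p=P(j)>0$. The result is the sum of the numbers in Lemma \ref{W0}, with $C$ in place of $K$. Since $2r\le(N-2l)a$, Proposition \ref{curve} identifies the two.
\end{proof}

\section{Admissible partitions}\label{adm}

In Lemmas \ref{mid} and \ref{degenerate} and in Proposition \ref{lower} we assume the hypotheses of Theorem \ref{main}(ii) or those of Theorem \ref{main2}.

The function $\Pi$ is concave and $\Pi(a)=Na-2d\ge0$. Hence, if $y\ge a$ and $\Pi(y)\ge0$, then $\Pi\ge0$ on $[a,y]$. If $\nu_1\ge\dots\ge\nu_l\ge a$, then
\begin{equation}\label{alpha}
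(N-2l)(a-\alpha)=\Pi(a)+2\sum_b(\nu_b-a).
\end{equation}
So $\alpha\le a$, and $\alpha<a$ when $\nu_1>a$. In particular the matrix $(\min(j_e,j_f)-\alpha)$ is positive definite, and \emph{a long partition with $\Pi(\lambda_1)\ge0$ is admissible}.

\begin{lemma}\label{mid}
Assume $d\ge2a+2$ and $2\le l<N/2$. Let $\nu_1\ge\dots\ge\nu_l\ge a$ be integers with $|\nu|\le d$ and $F_\nu\ge0$. Then $\Pi\big((\nu_1+\nu_2)/2\big)\ge0$.
\end{lemma}

\begin{proof}
The assumption on $d$ means that $d\le2m-2$. In the situation of Theorem \ref{main2} the hypothesis then reads $\Pi(d/2)\ge0$, and we are done.

In the situation of Theorem \ref{main}, all slopes of $\Pi$ on $[a,\infty)$ are at most $-6\sqrt m$. Suppose that the claim fails. Then $\Pi(\nu_1)+\Pi(\nu_2)<0$, by concavity. Put
$$\delta=\nu_1-\nu_2,\qquad u_b=\Pi(\nu_b)+2\delta,\qquad G=2(\nu_2-\alpha).$$
We have $0\le G\le d\le2m-2$. The upper left corner of the matrix of $F_\nu$ is
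$$\begin{pmatrix}u_1+G&G\\G&u_2+G\end{pmatrix},$$
and it is positive semidefinite. Hence $0\le u_1+u_2<4\delta$, so $\delta\ge1$. Also $u_2-u_1\ge6\sqrt m\,\delta$. Four times the determinant equals
$$4G(u_1+u_2)+(u_1+u_2)^2-(u_2-u_1)^2\le\big(16(2m-2)+16-36m\big)\delta^2<0,$$
a contradiction.
\end{proof}

\begin{lemma}\label{degenerate}
If $\lambda$ is not admissible and the points are general, then $H^0(\Ww_\lambda)=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{bundle}(i) we may assume that $F_\lambda\ge0$ and $\det A_\lambda=0$. Let $x\ne0$ be an integral vector in the kernel of $F_\lambda$, constant on blocks. Differentiating \eqref{F} with respect to the coordinates $X_b$, with $\nu=\lambda$, we get
\begin{equation}\label{ker}
\begin{aligned}
P_bx_b-P_{b+1}x_{b+1}+2(\nu_b-\nu_{b+1})X_b&=0\qquad(b<l),\\
P_lx_l+2(\nu_l-\alpha)X_l&=0.
\end{aligned}
\end{equation}
We have $\Pi(\lambda_1)<0$. If $l\ge2$, Lemma \ref{mid} then gives $\lambda_1>\lambda_2$, and $P_b>0$ for all $b\ge2$. If $X_l$ were zero, \eqref{ker} would give successively $x_l=\dots=x_2=0$, and then $x=0$. So $X_l\ne0$.

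The $b$-th row of the matrix of $F_\lambda$ has sum $N(\lambda_b-\alpha)-\sum_i(\lambda_b-a_i)_+$, and the vector of row sums is orthogonal to $x$. Suppose that $\sum_b(\lambda_b-a_i)_+x_b=0$ for all $i$. Then both $\sum(\lambda_b-\alpha)x_b$ and $\sum(\lambda_b-a)x_b$ vanish. This gives $(a-\alpha)X_l=0$, which is false. Hence Lemma \ref{bundle}(iii) applies.
\end{proof}

The following monotonicity property is the key step.

\begin{proposition}\label{lower}
If $\lambda$ is admissible and $\mu\preceq\lambda$, then $\mu$ is admissible.
\end{proposition}

\begin{proof}
Suppose that $\mu$ is not admissible. Then $\mu\neq\emptyset$ and $\Pi(\mu_1)<0$, so $\Pi<0$ on $[\mu_1,\infty)$.

\smallskip
\quad{\bf Step 1.} We reduce to vectors of the same length. The function $\sigma$ is concave and $\sigma(a)\ge0$. So if $(j)$ is admissible, then $(j')$ is admissible for $a<j'\le j$. Hence $\lambda$ or $\mu$ has at least two parts, and $d\ge2a+2$. If $\lambda=(j)$ with $j>d-a$, then $\mu\preceq(d-a)$, and we replace $\lambda$ by $(d-a)$.

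Since $\Pi(\lambda_1)<0$, the part $\lambda_1$ is not repeated. Therefore $F_\lambda\ge0$, and $F_\lambda(x)>0$ whenever $x_1\ne0$.

Append entries equal to $a$ to the shorter of $\lambda,\mu$ until both have the same length $l$, where $2\le l<N/2$. Each time, the old form is the minimum of the new one over the new variable. To see this, let $W$ be the right side of \eqref{alpha}, and let $N'$ be the value of $N-2l$ before the entry is appended. The assertion is the identity
$$\min_x\Big(Wx^2+\frac{2W}{N'-2}(X+x)^2\Big)=\frac{2W}{N'}X^2.$$
So the properties of $F_\lambda$ persist, and $F_\mu$ is still not positive definite. Lemma \ref{mid}, applied to the original $\lambda$ or to $(\lambda_1,a)$, gives $\Pi((\lambda_1+\lambda_2)/2)\ge0$.

\smallskip
\quad{\bf Step 2.} Let $\nu$ be a point of the segment from $\lambda$ to $\mu$. Then $\Pi(\nu_1)<0$ and $\Pi((\nu_1+\nu_2)/2)\ge0$. Thus $\nu_1>\nu_2$, and $P_b>0$ for $b\ge2$. So $F_\nu$ is positive definite on the hyperplane $x_1=0$, and its minimum on $x_1=1$ depends continuously on $\nu$. This minimum is positive at $\lambda$ and not positive at $\mu$. Fix $\nu$ where it vanishes. Then $F_\nu\ge0$, and there is a vector $x$ in its kernel with $x_1=1$. This vector satisfies \eqref{ker}.

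Keep $x$ fixed and consider the function $\eta\mapsto F_\eta(x)$ on $\mathbb R^l$. The right derivative of $\Pi$ at $\nu_b$ is $N-t_b$, where $t_b=\#\{i:a_i\le\nu_b\}$. Replacing $\Pi(\eta_b)$ by $\Pi(\nu_b)+(N-t_b)(\eta_b-\nu_b)$, we obtain an affine function $h$ with
$$F_\eta(x)\le h(\eta)\ \text{ for all }\eta,\qquad h(\nu)=0.$$
Let $e_1,\dots,e_l$ be the standard basis. Put $v_b=e_{b+1}-e_b$ for $b<l$, and $v_l=-e_l$. Let $D_b$ be the derivative of $h$ along $v_b$. Since $\mu\preceq\lambda$, we have $\nu-\lambda=\sum c_bv_b$ with all $c_b\ge0$. We will show that all $D_b\ge0$. This gives the contradiction
$$0<F_\lambda(x)\le h(\lambda)=-\sum c_bD_b\le0.$$

\smallskip
\quad{\bf Step 3.} There are three cases.

\quad(a) Let $b=1$. At the point $\eta=\nu+\frac12(\nu_1-\nu_2)v_1$ all coefficients in \eqref{F} are non-negative. So $h(\eta)\ge F_\eta(x)\ge0$, and $D_1\ge0$.

\quad(b) Let $1<b<l$. Differentiating \eqref{F} gives
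$$D_b=(t_b-N+2b)x_b^2-(t_{b+1}-N+2b)x_{b+1}^2-4X_b(x_b-x_{b+1}).$$
Put $\delta=\nu_b-\nu_{b+1}$. If $\delta=0$, then $P_b=P_{b+1}>0$, so $x_b=x_{b+1}$ by \eqref{ker}, and $D_b=0$. If $\delta>0$, put $T=(P_{b+1}-P_b)/\delta$. Concavity of $\Pi$ gives $t_{b+1}-N+2b\le T\le t_b-N+2b$. Using \eqref{ker} to eliminate $X_b$, we get
$$D_b\ge(x_b-x_{b+1})\big(T(x_b+x_{b+1})-4X_b\big)=\frac{(P_b+P_{b+1})(x_b-x_{b+1})^2}{\delta}\ge0.$$

\quad(c) Let $b=l$ and $N'=N-2l$. The derivative of $\alpha$ along $v_l$ is $2/N'$, and we find
$$D_l=t_lx_l^2-N'\Big(x_l+\frac{2X_l}{N'}\Big)^2.$$
We have $P_l=W-w$, where now $W=N'(\nu_l-\alpha)>0$ and $w=\sum_i(\nu_l-a_i)_+$. By \eqref{ker}, $x_l+2X_l/N'=x_lw/W$. Since $P_l>0$, we have $w<W$. Also $N'w\le N't_l(\nu_l-a)\le t_lW$. Hence $D_l=x_l^2(t_l-N'w^2/W^2)\ge0$.
\end{proof}

\subsection{Proofs of Theorems \ref{main} and \ref{main2}}

\begin{proof}[Proof of Theorem \ref{main}(i)]
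The case $d<m$ is trivial. Otherwise $a\ge0$ and $Na<2d$. The multiplicity $m$ occurs at least $N+6\ge N^2/(N-2)$ times. So $\sigma(j)\le\frac N{N-2}(Na-2d)<0$ for every $j$, and we conclude by Lemma \ref{top}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main}(ii) and \ref{main2}]
Let $\Lambda$ be the set of admissible partitions. By Lemma \ref{bundle}(ii) and Proposition \ref{curve}, the right side of \eqref{formula} is $\sum_{\lambda\in\Lambda}h^0(\Ww_\lambda)$. By Lemmas \ref{local}(i) and \ref{degenerate}, it is an upper bound for $h^0(\Ii)$.

For the lower bound, let $\Ii_\Lambda\subset\Ii$ and $\Ii^0_\Lambda\subset\Ii^0$ be the common kernels of the $\phi_\mu$ with $\mu\notin\Lambda$. Lemma \ref{local}(i) and Corollary \ref{total} give
\begin{equation}\label{low1}
h^0(\Ii^0_\Lambda)\ge h^0(\Ii^0)-\sum_{\mu\notin\Lambda}h^0(\Ww^0_\mu)=\sum_{\lambda\in\Lambda}h^0(\Ww^0_\lambda).
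\end{equation}
Here the inequality needs a word, since $\Lambda$ need not be a lexicographic initial segment. By Proposition \ref{lower}, $\Lambda$ is a lower set for $\preceq$. Let $\Gamma$ be any lower set and let $\lambda\in\Gamma$ be maximal. By Lemma \ref{local} and lexicographic induction, every local section of $\Ii_\Gamma$ is a sum of lifts $f_\mu$ as in part (ii) of that lemma, with $\mu\in\Gamma$. Among them only $f_\lambda$ can have non-zero image under $\phi_\lambda$. Hence we have an exact sequence
\begin{equation}\label{seq}
0\longrightarrow\Ii_{\Gamma\setminus\{\lambda\}}\longrightarrow\Ii_\Gamma\xrightarrow{\ \phi_\lambda\ }\Gg_\lambda\longrightarrow0,
\end{equation}
and similarly without points. We can pass from the set of all long partitions to $\Lambda$ by removing maximal elements one at a time, and this proves \eqref{low1}.

Continue in the same way from $\Lambda$ to the empty set. By \eqref{seq} and the snake lemma, $\Ii^0_\Lambda/\Ii_\Lambda$ has a filtration with quotients $\Gg^0_\lambda/\Gg_\lambda$, for $\lambda\in\Lambda$. The last factor of $\Delta_\lambda$ defines an effective divisor $B$ on $Y_\lambda$, and $\Gg_\lambda=\Gg^0_\lambda(-B)$. Base change and the vanishing of $H^1(\Ww_\lambda)$ give
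$$h^0(\Gg^0_\lambda/\Gg_\lambda)=h^0(\Ww^0_\lambda|_B)=h^0(\Ww^0_\lambda)-h^0(\Ww_\lambda).$$
Together with \eqref{low1}, this yields
\[h^0(\Ii)\ge h^0(\Ii_\Lambda)\ge h^0(\Ii^0_\Lambda)-h^0(\Ii^0_\Lambda/\Ii_\Lambda)\ge\sum_{\lambda\in\Lambda}h^0(\Ww_\lambda).\qedhere\]
\end{proof}

\begin{remark}
The generality of the points was used only in Lemma \ref{degenerate}. If no long partition has $F_\lambda\ge0$ and $\det A_\lambda=0$, then the two theorems hold for arbitrary distinct points of $E$.
\end{remark}

\begin{corollary}\label{terr}
Let the points be general on $E$. If $d\ge2m-1$ and $(n-1)d\ge(n+1)m$, then
$$h^1(\Ii_Z(d))=\sum_{r=0}^{m-1}\binom{n-2+r}{r}\Big(\sum_i(m_i-r)_+-(n+1)d+\frac{(n+1)^2}{n-1}\,r\Big)_+ .$$
In particular, for $n\ge3$ and $d\ge4$, a general set $S$ of $s$ points of $E$ has
$$h^1(\Ii_{2S}(d))=\big(2s-(n+1)d\big)_++\big((n-1)s-(n^2-1)d+(n+1)^2\big)_+ .$$
It is minimally Terracini, in the sense of \cite{BB}, if and only if $s=\lfloor(n+1)d/2\rfloor+1$.
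\end{corollary}

\begin{proof}
The non-empty long partitions are the $(d-r)$ with $0\le r<m$. Each contributes $\binom{n-2+r}r\sigma(d-r)_+$ to \eqref{formula}. Subtract $\chi(\Ii_Z(d))$, using Corollary \ref{total} and $\deg Z=\sum_{i,r}\binom{n-2+r}r(m_i-r)_+$. This gives the two formulas.

For double points, the second summand is positive only if the first is. Also $h^0(\Ii_{2S}(d))>0$, because $E$ lies on a quadric. The last assertion follows.
\end{proof}

\begin{example}\label{examples}
For quintics in $\PP^4$ with eight triple points on $E$, the partitions $\emptyset,(3),(4),(5)$ contribute $1+2+2+1=6$. This is the virtual dimension $126-8\cdot15$.

For quartics in $\PP^7$ with ten triple points, neither theorem applies. The admissible partitions $\emptyset,(2),(3),(4)$ would contribute $2+6+8+2=18$. But ten general points of $E$ also lie on a rational normal curve, and the true dimension is $16$ \cite{SX,LPS}.
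\end{example}

\section{Transcendental volumes}\label{vols}

\begin{proof}[Proof of Theorem \ref{volume}]
Put $q=n-3$, $\tau=s-N$ and $D=2sH-(s+q)\sum E_i$, and assume $s\ge5q+N$. For the divisor $kD$ we have
$$d=2sk,\qquad a=(s-q)k,\qquad Na-2d=kq\tau,\qquad\sum_i(2m_i-d)=qd.$$
So Theorem \ref{main2} applies for all $k$. Since $d<3a$, long partitions have at most two parts.

\smallskip
\quad{\bf Step 1.} The term $\lambda=\emptyset$ of \eqref{formula} counts the lattice points in the $k$-th dilate of a rational polytope of dimension at most $n$. The terms with one part add up to the sum of a rational linear function over the lattice points in the $k$-th dilate of a rational polytope of dimension at most $n-1$, with some faces removed. So these terms contribute a rational number to $\vol(D)$.

Write a partition with two parts as $(a+kx,a+ky)$. Then $(x,y)$ lies in the triangle
$$\Sigma=\{0\le y\le x,\ x+y\le2q\}.$$
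We have $r=k(2q-x-y)$, and $C_q(r,a)=\binom{r+q-1}{q-1}$ because $2r\le a$. The partitions with $x=y$ contribute $O(k^{n-1})$. For $x>y$,
$$\frac1kA_\lambda=\begin{pmatrix}\tau(q-x)+2(x-y)+G&G\\G&\tau(q-y)+2(x-y)+G\end{pmatrix},$$
where $G=2\tau+2y+4(x+y)/q$. Let $Q(x,y)$ be the determinant of this matrix. The lower right entry is positive on $\Sigma$, so $\lambda$ is admissible if and only if $Q>0$. Therefore
\begin{equation}\label{int}
\vol(D)\in\mathbb Q+\frac{n!}{(q-1)!}\int_\Omega(2q-x-y)^{q-1}Q\,dx\,dy,\qquad\Omega=\Sigma\cap\{Q\ge0\}.
\end{equation}

\smallskip
\quad{\bf Step 2.} As $s\to\infty$, the polynomial $Q/\tau^2$ tends to $(q+2-x)(q+2-y)-4$. So for large $s$ we can write
$$Q/\tau^2=UV-c,\qquad 2q-x-y=r_0+\beta U+\gamma V.$$
Here $U,V$ are affine functions close to $q+2-x$ and $q+2-y$, the numbers $c,r_0,\beta,\gamma$ are close to $4,-4,1,1$, and all coefficients are real algebraic. On $\Sigma$ we have $V>0$. Moreover $Q(0,0)>0$ and $Q(2q,0)<0$.

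Hence the boundary of $\Omega$ consists of segments and of at least one arc of the branch $UV=c$, $V>0$. All endpoints are algebraic. The arcs are all traversed in the same direction, since $\Omega$ lies on one side of the branch.

Apply Green's theorem to the polynomial differential form $\Psi\,dU$, where
$$\Psi(U,V)=\int_0^V(r_0+\beta U+\gamma v)^{q-1}(Uv-c)\,dv.$$
The segments contribute algebraic numbers. On the arcs, $\Psi(U,c/U)$ is a Laurent polynomial in $U$. Its coefficient of $U^{-1}$ is
$$-\sum_{0\le 2i\le q-1}\frac{(q-1)!}{(i!)^2(q-1-2i)!}\,r_0^{\,q-1-2i}(\beta\gamma)^i\,\frac{c^{i+2}}{(i+1)(i+2)}.$$
This is non-zero, because all terms have the same sign. It follows that $\vol(D)=\xi_0+\xi_1\log\xi_2$, with $\xi_0,\xi_1,\xi_2$ algebraic, $\xi_1\ne0$ and $\xi_2>1$. This number is transcendental by the Hermite--Lindemann theorem.

\smallskip
\quad{\bf Step 3.} Let $n=4$ and $s=35$. Then
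$$Q=(90-24x+4y)(90+6x-26y)-(60+4x+6y)^2=\frac5{169}(UV-c),$$
where now $U=645-104x+26y$, $V=1005+52x-182y$ and $c=496125$. We have $dU\,dV=26^3\,dx\,dy$.

The boundary of $\Omega$ has one arc. It joins $(15/8,0)$, where $U=450$, to $(73/45,17/45)$, where $U=4375/9$. The ratio of these two values is $175/162$. The region lies above the arc in the $(U,V)$-plane, so \eqref{int} gives
$$\vol(D)\in\mathbb Q+24\cdot\frac5{169\cdot26^3}\cdot\frac{c^2}2\,\log\frac{175}{162}.$$
Since $D=2(35H-18\sum E_i)$, dividing by $16$ gives the stated value.
\end{proof}

\end{document}
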